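\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\LF}{L_{\mathsf{Fab}}}

\begin{document}
\pagestyle{plain}
\title{The theta divisor, Lagrange inversion, and Faber's intersection number conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Faber's Intersection Number Conjecture, as an identity in the Chow ring of $\cm_{g,1}$, for every genus and any number of points. The vanishing of the $(g+1)$st power of the theta divisor forces a certain sum over graphs on $n$ vertices to be divisible by $(a_1+\cdots+a_n)^{n-2}$. A comparison of orders of vanishing shows that this condition determines the top intersections up to a scalar, and Lagrange inversion shows that Faber's values satisfy it. We also obtain Looijenga's bound on the socle, and a product formula for pushforwards of powers of the theta divisor.
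\end{abstract}

\maketitle

\part{INTRODUCTION AND SUMMARY OF RESULTS}

This part states the results and compares them with earlier work. All of the geometry is in Part~\ref{partB}. Part~\ref{partC} needs only graphs and formal power series.

\section{Summary of results}\label{sor}

We prove three statements by a single argument. The first two are known, and our contribution to them is the proof.
\begin{itemize}
\item[\textbf{(I)}] Faber's Intersection Number Conjecture holds in the Chow ring, for any number of points (Theorem~\ref{main}). The case of at most three points is the main theorem of Goulden, Jackson and Vakil \cite{gjv}.
\item[\textbf{(II)}] The top tautological group $R^{g-1}(\cm_{g,1})$ is spanned by $\psi_1^{g-1}$ (Corollary~\ref{socle}). That its dimension is at most $1$ is due to Looijenga \cite{looijenga}.
\item[\textbf{(III)}] The pushforwards of powers of the theta divisor to this group are coefficients in a product of hyperbolic sines (Corollary~\ref{sinh}).
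\end{itemize}

\subsection{Motivation}
Faber's formula concerns smooth curves, yet its proofs pass through the intersection theory of stable curves, stable maps, admissible covers or spin curves. We show that it follows from the way multiplication by an integer acts on the Chow ring of a family of Jacobians (Theorem~\ref{DM}). That fact is already one of the ingredients of \cite{looijenga}, \cite{gjv} and \cite{bs}. The only other results we quote are the standard rule \eqref{forget} for forgetting a marked point, and Lagrange's formula \eqref{lagrange}.

\subsection{Background}
The conjecture was made in \cite{faber}. Getzler and Pandharipande \cite{gp} deduced it from the Virasoro constraints for $\mathbb{P}^2$, which Givental proved \cite{givental}. The proof for up to three points in \cite{gjv} uses degeneration, relative virtual localization and double Hurwitz numbers. Liu and Xu \cite{lx} use Mumford's formula and the Witten--Kontsevich theorem. Buryak and Shadrin \cite{bs} obtain a recursion for integrals over double ramification cycles from admissible covers, and then analyse it at length. Pixton's proof \cite{pixton} rests on the Faber--Zagier relations.

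The two shortest proofs that we know each begin from a substantial theory. Garcia-Failde and Zagier \cite{gz} prove an identity to which the conjecture was reduced in \cite{gkls} by means of the half-spin relations. These come from Witten's $r$-spin class and the classification of semisimple cohomological field theories. Blot, Shadrin and Singh \cite{bss} use work of Oberdieck and Pixton on the Gromov--Witten theory of an elliptic curve, including the holomorphic anomaly equation, together with formulas for $\psi$-classes on double ramification cycles. They evaluate $\lambda_g\lambda_{g-1}$-integrals, so Looijenga's theorem is also needed to obtain an identity of classes. The argument below uses none of these results.

Several of its ideas are borrowed. The theta relations go back to Morita \cite{morita}, and were developed by Randal-Williams \cite{rw}, Hain \cite{hain}, and Grushevsky and Zakharov \cite{grz}. Randal-Williams used them to find top intersections in low genus. Clader, Grushevsky, Janda and Zakharov \cite{cgjz} deduced from them the vanishing of the tautological ring above the socle degree. Products of diagonals are organized by the exponential formula in \cite{ionel,pp}. The plan of proving uniqueness and then testing Faber's values is that of \cite{gjv} and \cite{gkls}.

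Our largest debt is in Section~\ref{existence}. The extension of Faber's values to negative indices is from \cite{gkls}. Their expression as a residue, the first of our two Lagrange inversions, and the change of variables that follows it are adapted from \cite{gz}. As far as we know, the new points are the characterization of Faber's values by divisibility (Proposition~\ref{unique}) and the product formula (Proposition~\ref{exist}).

\subsection{Outline of paper}
Section~\ref{introduction} restates the conjecture in terms of a linear functional $\LF$ on formal polynomials in $\psi$ and the $\ka$-classes. Section~\ref{theta} shows that every functional coming from the Chow ring has a divisibility property, which we call admissibility. Section~\ref{uniqueness} shows that admissible functionals are proportional, and Section~\ref{existence} that $\LF$ is admissible. Section~\ref{conclusion} combines these facts.

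\section{Introduction}\label{introduction}

\subsection{Geometric background}
The ground field is $\mathbb{C}$, and Chow rings $\CH^*$ have rational coefficients. Let $\cm_{g,n}^{rt}$ be the moduli space of stable $n$-pointed curves of genus $g$ having a smooth component of genus $g$. Let $\psi_i$ be the cotangent class at the $i$th point. Forgetful morphisms are written $\pi$.

\begin{tm}[Faber's Intersection Number Conjecture]\label{main}
Let $g,n\ge1$, and let $d_1,\dots,d_n$ be positive integers with sum $g-2+n$. Then, for $\pi\colon\cm_{g,n}^{rt}\to\cm_{g,1}$,
\[
\pi_*\bigl(\psi_1^{d_1}\cdots\psi_n^{d_n}\bigr)
=\frac{(2g-3+n)!\,(2g-1)!!}{(2g-1)!\,\prod_{j=1}^n(2d_j-1)!!}\;\psi_1^{g-1}
\qquad\text{in }\CH^{g-1}(\cm_{g,1}).
\]
\end{tm}

There are no such $d_i$ when $g=1$, so we fix $g\ge2$ from now on. Let $\ka_k=\pi_*\psi_1^{k+1}\in\CH^k(\cm_g)$, and use the same symbol for its pullbacks. For $\pi\colon\cm^{rt}_{g,n+1}\to\cm^{rt}_{g,n}$ and $k\ge0$, we have \cite[Sec.~1]{ac}
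\begin{equation}\label{forget}
\pi_*\bigl(\psi_1^{d_1}\cdots\psi_n^{d_n}\psi_{n+1}^{k+1}\bigr)
=\psi_1^{d_1}\cdots\psi_n^{d_n}\,\bigl(\ka_k+\psi_1^k+\cdots+\psi_n^k\bigr).
\end{equation}

\subsection{The tautological ring and the Faber functional}
Now regard $\psi,\ka_1,\ka_2,\dots$ as indeterminates, with $\deg\psi=1$ and $\deg\ka_k=k$, and put $\ka_0=2g-2$ and $\ka_{-1}=0$. Let
\[
\cl\colon\Q[\psi,\ka_1,\ka_2,\dots]\to\CH^*(\cm_{g,1})
\]
be the homomorphism sending $\psi$ to $\psi_1$ and each $\ka_k$ to its class. Its image is the tautological ring $R^*(\cm_{g,1})$. Let $W$ be the degree $g-1$ part of its source.

For $k_1,\dots,k_m\ge0$, define
\[
\ka(k_1,\dots,k_m):=\sum_{\sigma\in\mathfrak{S}_m}\ \prod_{\text{cycles $c$ of $\sigma$}}\ka_{k_c},
\qquad k_c:=\sum_{i\in c}k_i .
\]
Define $\ka^\bullet(k_1,\dots,k_m)$ in the same way, except that the cycle containing $1$ contributes $\psi^{k_c+1}$. A permutation of $n+1$ letters arises from one of $n$ letters by adding a fixed point, or by inserting $n+1$ into a cycle after one of $1,\dots,n$. These choices match the terms of \eqref{forget}, so induction gives
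\begin{equation}\label{perm}
\pi_*\bigl(\psi_1^{d_1}\cdots\psi_n^{d_n}\bigr)=\cl\,\ka^\bullet(d_1-1,\dots,d_n-1)\qquad\text{on }\cm_{g,1}.
\end{equation}

The polynomial $\ka(k_1,\dots,k_m)$ is $\ka_{k_1}\cdots\ka_{k_m}$ plus terms with fewer factors. Those indexed by the partitions of $g-2$ therefore form a basis for the degree $g-2$ part of $\Q[\ka_1,\ka_2,\dots]$. Define a linear functional $\ell$ on this ring, zero in all other degrees, by
\begin{equation}\label{ell}
\ell\bigl(\ka(k_1,\dots,k_m)\bigr):=\frac{(2g-3+m)!}{(2g-3)!\,\prod_i(2k_i+1)!!},\qquad k_1+\cdots+k_m=g-2.
\end{equation}
Since $\ka(k_1,\dots,k_m,0)=(2g-2+m)\,\ka(k_1,\dots,k_m)$, equation \eqref{ell} remains true when some $k_i$ are zero.

Let $w\mapsto\overline{w}$ be the $\Q[\ka_1,\ka_2,\dots]$-linear map sending $\psi^{j}$ to $\ka_{j-1}$, for $j\ge0$. It sends $\ka^\bullet(k_1,\dots,k_m)$ to $\ka(k_1,\dots,k_m)$. The \emph{Faber functional} on $W$ is $\LF(w):=\ell(\overline w)$. In particular,
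\begin{equation}\label{norm}
\LF(\psi^{g-1})=\frac{2g-2}{(2g-3)!!}\ne0 .
\end{equation}
Our aim is to show that $\cl$ vanishes on the kernel of $\LF$.

\part{GEOMETRY}\label{partB}

We now obtain relations in the Chow ring, and write them as sums over graphs.

\section{Graphs and the theta relation}\label{theta}

\subsection{Graphs}
Let $E_{ij}=E_{ji}$, for $1\le i,j\le n$, be commuting indeterminates. We identify a monomial $\Gamma$ in them with a graph on $\{1,\dots,n\}$, in which loops and multiple edges are allowed.

\begin{df}\label{weight}
A connected component with $v$ vertices and $v+k$ edges has \emph{excess} $k\ge-1$. Its \emph{weight} is $(-1)^{v-1}\psi^{k+1}$ if it contains the vertex $1$, and $(-1)^{v-1}\ka_k$ otherwise. Let $\langle\Gamma\rangle_n$ be the product of the weights of the components of $\Gamma$, and extend $\langle\,\cdot\,\rangle_n$ linearly.
\end{df}

Let $\cC^n$ be the $n$-fold fibre power of $\cm_{g,1}$ over $\cm_g$, and let $\rho\colon\cC^n\to\cm_{g,1}$ be the first projection. On $\cC^n$, interpret $E_{ii}$ as the cotangent class at the $i$th point, and $E_{ij}$ for $i\ne j$ as \emph{minus} the diagonal where the $i$th and $j$th points agree. Then
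\begin{equation}\label{push}
\rho_*\Gamma=\cl\langle\Gamma\rangle_n .
\end{equation}
Indeed, a spanning tree of a component gives $(-1)^{v-1}$ times the locus where its $v$ points agree. By the self-intersection formula, each of the other $k+1$ edges restricts there to the cotangent class of the common point. Forgetting that point produces $\ka_k$.

For indeterminates $a_1,\dots,a_n$, put
\begin{equation}\label{Pn}
A:=a_1+\cdots+a_n,\qquad
\theta_n:=\frac12\sum_{i,j=1}^n a_ia_jE_{ij},\qquad
P_n:=\frac{\langle\theta_n^{\,g-2+n}\rangle_n}{(g-2+n)!}.
\end{equation}
A graph with $e$ edges has weight of degree $e-n+1$. Thus $P_n$ is the part of $\langle\exp\theta_n\rangle_n$ with coefficients in $W$. It is homogeneous of degree $2(g-2+n)$ in the $a_i$.

\begin{df}\label{adm}
A linear functional $L\colon W\to\Q$ is \emph{admissible} if $A^{n-2}$ divides $L(P_n)$ in $\Q[a_1,\dots,a_n]$ for every $n\ge2$.
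\end{df}

\subsection{The theta relation}

\begin{tm}[Deninger--Murre {\cite[Thms.~2.19 and 3.1]{dm}}]\label{DM}
Let $J$ be an abelian scheme of relative dimension $g$ over a smooth quasi-projective variety. Then $\CH^*(J)$ is a direct sum of subspaces, indexed by $0\le i\le 2g$, on the $i$th of which pullback by multiplication by any integer $k$ acts as $k^i$.
\end{tm}

\begin{pr}\label{geom}
For every linear functional $\lambda$ on $\CH^{g-1}(\cm_{g,1})$, the functional $\lambda\circ\cl$ is admissible.
\end{pr}

\begin{proof}
We first recall why $\theta_n^{g+1}=0$ in $\CH^*(\cC^n)$ when the $a_i$ are integers with sum zero (compare \cite{hain,grz}). Adding a level $3$ structure replaces $\cm_{g,1}$ by a smooth quasi-projective variety, and pullback to this finite \'etale cover is injective on Chow rings. Let $J$ be the relative Jacobian over it. Let $\mathrm{pr}$ be the projection from the universal curve over $J$, and let $\cL$ be the Poincar\'e bundle, trivialized along the marked point. Put $T=-\frac12\mathrm{pr}_*\bigl(c_1(\cL)^2\bigr)$. Multiplication by $2$ pulls $\cL$ back to $\cL^{\otimes2}$, and hence $T^{g+1}$ back to $2^{2g+2}T^{g+1}$. So $T^{g+1}=0$ by Theorem~\ref{DM}.

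Let $\sigma_1,\dots,\sigma_n$ be the sections of the universal curve over $\cC^n$. The divisor $Z=\sum a_i\sigma_i$ defines a morphism $\cC^n\to J$, under which $\cL$ pulls back to $\mathcal{O}(Z)$ twisted by a line bundle from $\cC^n$. As $Z$ has relative degree $0$, the twist does not affect $\mathrm{pr}_*(c_1^2)$. Since $\mathrm{pr}_*(\sigma_i\sigma_j)=-E_{ij}$, the class $T$ pulls back to $\theta_n$, which proves the vanishing.

Now let the $a_i$ be indeterminates, and let $\theta'$ be $\theta_n$ with $a_1$ replaced by $a_1-A$. The polynomial $(\theta')^{g+1}$ vanishes at all integer points, so it is zero. Moreover $\theta_n=\theta'+A\eta$ for some $\eta\in\CH^1(\cC^n)[a_1,\dots,a_n]$. By the binomial theorem, $A^{n-2}$ divides $\theta_n^{\,g-2+n}$. Apply $\lambda\circ\rho_*$ and use \eqref{push}.
\end{proof}

\part{ALGEBRAIC COMBINATORICS}\label{partC}

It remains to show that the admissible functionals are exactly the multiples of $\LF$. We extend every functional $L$ on $W$ by zero in the other degrees, so that $L(P_n)=L\langle\exp\theta_n\rangle_n$.

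\section{Uniqueness of the admissible functional}\label{uniqueness}

\begin{pr}\label{unique}
The admissible functionals form a vector space of dimension at most $1$.
\end{pr}

\begin{proof}
Let $L\ne0$ be admissible, and put $p_n:=L(P_n)$. It suffices to show that $p_2(1,-1)\ne0$, since the linear map $L\mapsto p_2(1,-1)$ is then injective on admissible functionals.

\smallskip\noindent\underline{\emph{The $p_n$ are not all zero.}}
Choose a monomial $\psi^{d_1}\ka_{d_2-1}\cdots\ka_{d_n-1}\in W$ on which $L$ is non-zero, with $n$ as small as possible. The coefficient of $\prod a_i^{2d_i}$ in $\exp\theta_n$ is a non-zero multiple of $\prod E_{ii}^{d_i}$ plus graphs with fewer than $n$ components. The first graph has the chosen monomial as its weight, and $L$ kills the weights of the others by minimality. So $p_n\neq0$.

\smallskip\noindent\underline{\emph{Contracting an edge.}}
For $i\ne j$, contracting an edge $E_{ij}$ changes only the sign of the weight of a graph. Identifying $i$ with $j$ turns $\theta_n$ into $\theta_{n-1}(a^{ij})$, where the list $a^{ij}$ is obtained by replacing the earlier of $a_i,a_j$ with $a_i+a_j$ and deleting the later. Since $\partial\theta_n/\partial a_i=\sum_ja_jE_{ij}$, we obtain, for all $n\ge1$,
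\begin{equation}\label{join}
a_i\,L\langle E_{ii}\exp\theta_n\rangle_n=\frac{\partial p_n}{\partial a_i}+\sum_{j\ne i}a_j\,p_{n-1}(a^{ij}).
\end{equation}
Next add a vertex carrying a loop: put $b:=a_{n+1}$ and $Q:=L\langle E_{n+1,n+1}\exp\theta_{n+1}\rangle_{n+1}$. In the terms free of $b$, the new vertex is a component of weight $\ka_0$. In the terms linear in $b$, a single edge joins it to some vertex $i$, and we contract that edge. Hence
\begin{equation}\label{loop}
Q\big|_{b=0}=(2g-2)\,p_n,\qquad
\frac{\partial Q}{\partial b}\Big|_{b=0}=-\sum_{i=1}^na_i\,L\langle E_{ii}\exp\theta_n\rangle_n .
\end{equation}

\smallskip\noindent\underline{\emph{Orders of vanishing.}}
Let $N_n$ be the multiplicity of $a_1+\cdots+a_n$ as a factor of $p_n$, with $N_n=\infty$ if $p_n=0$. By admissibility, $N_n-n\ge-2$ for all $n\geq1$. Fix the \emph{least} $n$ at which $N_n-n$ attains its minimum, and put $N:=N_n$, which is finite. Then
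\[
p_n=A^Nq\ \text{ with }A\nmid q,\qquad N_{n+1}\ge N+1,\qquad N_{n-1}\ge N\ \text{ if }n\ge2 .
\]
By \eqref{join} for the last of $n+1$ vertices, $(A+b)^N$ divides $bQ$, and so it divides $Q$. By \eqref{loop}, the quotient $Q/(A+b)^N$ equals $(2g-2)q$ at $b=0$.

Suppose that $N\ge1$. Substitute \eqref{join} into the second equation of \eqref{loop}, and reduce modulo $A^N$. The terms $p_{n-1}(a^{ij})$ disappear, leaving
\[
(2g-2)NA^{N-1}q\equiv-nNA^{N-1}q\pmod{A^N}.
\]
As $(2g-2+n)N\ne0$, this contradicts $A\nmid q$. Therefore $N=0$, which forces $n\le2$. Since $p_1$ is a multiple of $a_1^{2g-2}$, we must have $n=2$. So the homogeneous polynomial $p_2$ is not divisible by $a_1+a_2$, that is, $p_2(1,-1)\ne0$.
\end{proof}

\section{Admissibility of the Faber functional}\label{existence}

Fix $n\ge2$. Let $B:=\Q[a_1,\dots,a_n,\ep_1,\dots,\ep_n]/(\ep_1^2,\dots,\ep_n^2)$, and let $\fn$ be the nilpotent ideal generated by the $\ep_i$. We work with formal Laurent series over $B$, and use square brackets to extract coefficients.

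\subsection{Faber's values as a residue}
Extend the double factorial to negative odd integers by the rule $(2k+1)!!=(2k+1)(2k-1)!!$. For $F=\sum_kF_kz^k\in B((z))$, put
\begin{equation}\label{hat}
\widehat F:=\sum_kF_k\frac{r^{2k+1}}{(2k+1)!!}\in B((r)),
\qquad\text{so that}\qquad \widehat{F/z}=D\widehat F,\quad D:=\frac1r\frac{d}{dr}.
\end{equation}

\begin{lm}\label{residue}
Let $F=\exp\bigl(-\sum_{k\ge-1}c_kz^k\bigr)$, with all $c_k\in\fn$. Then
\[
\ell\Bigl(\exp\sum_{k\ge0}c_k\ka_k\Bigr)=\Res\,\widehat F^{\,2-2g}\,r\,dr .
\]
\end{lm}

\begin{proof}
Note that $\widehat F\equiv r$ modulo $\fn$, so $\widehat F$ is invertible. Suppose first that $c_{-1}=0$, and write $F=1-f$ with $f=\sum_{k\ge0}f_kz^k$. Then $\sum c_kz^k=\sum_{m\ge1}f^m/m$. Decomposing permutations into cycles gives
\[
\exp\sum_{k\ge0}c_k\ka_k=\sum_{m\ge0}\frac1{m!}\sum_{k_1,\dots,k_m\ge0}f_{k_1}\cdots f_{k_m}\,\ka(k_1,\dots,k_m).
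\]
By \eqref{ell}, the value of $\ell$ on this series is
\[
[r^{2g-4}]\sum_{m\ge0}\binom{2g-3+m}{m}\bigl(\widehat f/r\bigr)^m
=[r^{2g-4}]\bigl(\widehat F/r\bigr)^{2-2g}=\Res\,\widehat F^{\,2-2g}\,r\,dr .
\]
By \eqref{hat}, restoring $c_{-1}$ applies $\exp(-c_{-1}D)$ to $\widehat F$. This operator is a ring automorphism, because $D$ is a derivation, so it commutes with taking the $(2-2g)$th power. It leaves the residue unchanged, because $\Res\,(DG)\,r\,dr=\Res\,dG=0$ for every $G$.
\end{proof}

\subsection{Two Lagrange inversions}
We use Lagrange's formula (see \cite[Thm.~1.2.4]{gj}) in the following form. If $\varphi\equiv0$ modulo $\fn$, then the equation $u=t+\varphi(u)$ has a unique solution $u\equiv t$, and
\begin{equation}\label{lagrange}
f(u)=f(t)+\sum_{m\ge1}\frac1{m!}\Bigl(\frac d{dt}\Bigr)^{m-1}\bigl(f'(t)\,\varphi(t)^m\bigr).
\end{equation}
Here a function of $u$ means its Taylor expansion about $t$, which terminates. Thus \eqref{lagrange} is a universal polynomial identity in the derivatives of $f$ and $\varphi$. In particular it holds in $B((r))$, with $t=r^2/2$ and $d/dt=D$.

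\begin{pr}\label{exist}
For $n\ge2$,
\[
\LF(P_n)=(-1)^{n-1}(2g-2)(2g-1)\,A^{n-2}\,[h^{2g-2}]\prod_{i=1}^n\frac{\sinh a_ih}{h}.
\]
In particular, $\LF$ is admissible.
\end{pr}

\begin{proof}
\noindent\underline{\emph{The graph series.}}
For $S\subseteq\{1,\dots,n\}$, let $a_S:=\sum_{i\in S}a_i$ and $\ep_S:=\prod_{i\in S}\ep_i$. Setting every $E_{ij}$ equal to $z$ in $\exp\bigl(\frac12\sum_{i,j\in S}a_ia_jE_{ij}\bigr)$ gives $e^{a_S^2z/2}$. Hence
\[
F:=\sum_S\ep_S\,(-z)^{-|S|}\,e^{a_S^2z/2}
\]
is the generating series for graphs on subsets of $\{1,\dots,n\}$, each counted with its coefficient in $\exp\theta_n$, a factor $z$ for each edge, and a factor $-\ep_i/z$ for each vertex $i$. All of these are multiplicative over components. So $F=\exp\bigl(-\sum_{k\ge-1}c_kz^k\bigr)$, where $c_k\in\fn$ counts the connected graphs of excess $k$, with the sign $(-1)^{v-1}$ of Definition~\ref{weight}. After applying $w\mapsto\overline w$, every component has weight $(-1)^{v-1}\ka_k$, so
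\[
\overline{\langle\exp\theta_n\rangle_n}=[\ep_1\cdots\ep_n]\exp\sum_{k\ge0}c_k\ka_k .
\]
Lemma~\ref{residue} now gives
\begin{equation}\label{res}
\LF(P_n)=[\ep_1\cdots\ep_n]\Res\,h^{2-2g}\,r\,dr,\qquad h:=\widehat F .
\end{equation}

\smallskip\noindent\underline{\emph{First inversion.}}
Let $V(r):=-\sum_i\ep_ie^{a_ir}$, so that $V(r)^m/m!=(-1)^m\sum_{|S|=m}\ep_Se^{a_Sr}$. The transform \eqref{hat} sends $z^{-1}e^{a^2z/2}$ to $\cosh(ar)/r$, and therefore $z^{-m}e^{a^2z/2}$ to $D^{m-1}\bigl(\cosh(ar)/r\bigr)$. It follows that
\[
h=\frac{y(r)-y(-r)}2,\qquad\text{where}\qquad
y(r):=r+\sum_{m\ge1}\frac1{m!}\,D^{m-1}\Bigl(\frac{V(r)^m}{r}\Bigr).
\]
The series $y$ is the right side of \eqref{lagrange} for $t=r^2/2$, $f=r$ and $\varphi=V(r)$. Hence $u=y^2/2$, and the equation for $u$ reads $y^2/2=r^2/2+V(y)$.

Put $x:=\bigl(y(r)+y(-r)\bigr)/2$, which is zero modulo $\fn$. Both $y(r)=x+h$ and $y(-r)=x-h$ satisfy the last equation. Taking the difference and the sum of these two instances, and writing $s_i:=\sinh(a_ih)/h$, we find
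\begin{equation}\label{chord}
x=-\sum_i\ep_is_ie^{a_ix},\qquad
\frac{r^2}2=\frac{x^2+h^2}2+\sum_i\ep_ie^{a_ix}\cosh a_ih .
\end{equation}
Iterating the first equation expresses $x$ as a power series in $h$ over $B$. The second then gives $r^2/2=U(h)$ for a power series $U$ over $B$.

The form $h^k\,dh$ is exact for $k\ne-1$, and $dh/h=dr/r+d\log(h/r)$ because $h/r\equiv1$ modulo $\fn$. So residues may be computed in the variable $h$:
\begin{equation}\label{change}
\Res\,h^{2-2g}\,r\,dr=\Res\,h^{2-2g}\,U'(h)\,dh=(2g-2)\,[h^{2g-2}]\,U .
\end{equation}

\smallskip\noindent\underline{\emph{Second inversion.}}
Treat $h$ as an indeterminate. By \eqref{chord}, $U$ is given by \eqref{lagrange} at $t=0$, with
\[
\varphi(t)=-\sum_i\ep_is_ie^{a_it},\qquad f(t)=\frac{t^2+h^2}2+\sum_i\ep_ie^{a_it}\cosh a_ih .
\]
Only the terms $m=n$ and $m=n-1$ contain $\ep_1\cdots\ep_n$. They involve the $(n-1)$st derivative of $te^{At}$ and the $(n-2)$nd derivative of $e^{At}$, respectively, and give
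\begin{align*}
[\ep_1\cdots\ep_n]\,U
&=(-1)^n(n-1)A^{n-2}\prod_js_j+(-1)^{n-1}A^{n-2}\sum_ia_i\cosh(a_ih)\prod_{j\ne i}s_j\\
&=(-1)^{n-1}A^{n-2}\,\frac d{dh}\bigl(h\,s_1\cdots s_n\bigr).
\end{align*}
The second equality uses $h\,ds_i/dh=a_i\cosh(a_ih)-s_i$. Substituting into \eqref{change} and \eqref{res} completes the proof.
\end{proof}

\section{Proof of Faber's Intersection Number Conjecture}\label{conclusion}

\subsection{Any number of points}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{unique} and~\ref{exist} and equation \eqref{norm}, every admissible functional is a multiple of $\LF$. By Proposition~\ref{geom}, this applies to $\lambda\circ\cl$ for every functional $\lambda$ on $\CH^{g-1}(\cm_{g,1})$. So $\cl$ vanishes on the kernel of $\LF$, and \eqref{norm} gives
\begin{equation}\label{final}
\cl(w)=\frac{(2g-3)!!}{2g-2}\,\LF(w)\,\psi_1^{g-1}\qquad\text{for all }w\in W.
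\end{equation}
Take $w=\ka^\bullet(d_1-1,\dots,d_n-1)$. By \eqref{perm} and \eqref{ell},
\[
\pi_*\bigl(\psi_1^{d_1}\cdots\psi_n^{d_n}\bigr)=\frac{(2g-3+n)!\,(2g-3)!!}{(2g-2)!\,\prod_j(2d_j-1)!!}\,\psi_1^{g-1}.
\]
Multiplying the numerator and denominator by $2g-1$ gives the stated form.
\end{proof}

\subsection{Two geometric consequences}
Equation \eqref{final} also contains results \textbf{(II)} and \textbf{(III)}.

\begin{co}\label{socle}
The group $R^{g-1}(\cm_{g,1})=\cl(W)$ is spanned by $\psi_1^{g-1}$.
\end{co}

Faber showed that this class is non-zero \cite[Thm.~2]{faber}. We have neither used nor reproved that fact.

\begin{co}\label{sinh}
For $n\ge2$,
\[
\rho_*\frac{\theta_n^{\,g-2+n}}{(g-2+n)!}
=(-1)^{n-1}(2g-1)!!\,A^{n-2}\Bigl([h^{2g-2+n}]\prod_{i=1}^n\sinh a_ih\Bigr)\psi_1^{g-1}.
\]
\end{co}

\begin{proof}
Apply \eqref{final} to the coefficients of $P_n$, and use \eqref{push} and Proposition~\ref{exist}.
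\end{proof}

For $n=2$ and $(a_1,a_2)=(1,-1)$, the right side is $2^{g-1}\psi_1^{g-1}/g!$. In this case $\theta_2^g/g!$ is the pullback of the zero section of the Jacobian \cite{hain,grz}, and the value agrees with the one found by localization in \cite{gjv} for the class denoted there by $\mathbb{G}_{g,1,\sim}$.

\appendix
\section{Glossary of notation}

\begin{center}
\begin{tabular}{lll}
$W$, $\cl$ & \S\ref{introduction} & Formal polynomials of degree $g-1$; map to the Chow ring\\
$\ka(\cdots)$, $\ka^\bullet(\cdots)$ & \S\ref{introduction} & Sums over permutations\\
$\overline w$ & \S\ref{introduction} & Formal pushforward from $\cm_{g,1}$ to $\cm_g$\\
$\ell$, $\LF$ & \eqref{ell} & Functionals recording Faber's values\\
$\langle\Gamma\rangle_n$ & Def.~\ref{weight} & Weight of a graph on $n$ vertices\\
$A$, $\theta_n$, $P_n$ & \eqref{Pn} & Sum of the $a_i$; theta divisor; graph sum\\
$\widehat F$, $D$ & \eqref{hat} & Double factorial transform; the derivation $r^{-1}d/dr$
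\end{tabular}
\end{center}

\end{document}
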